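# Sharp geometric-arithmetic averaging of dyadic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pipher, Ward and Xiao proved that the geometric mean of dyadic $A_p$ or $RH_p$ weights over all translates of the dyadic grid is a true $A_p$ or $RH_p$ weight. We find the sharp form of this theorem. If the dyadic constants are at most $K$, then as $K\to\infty$ the largest possible constant of the mean is $(4^p+o(1))K$ for $A_p$ with $p<\infty$, is $K^{\gamma+o(1)}$ for $A_\infty$, and is $\exp(\Theta_p(K^{p'}\log K))$ for $RH_p$. Here $\gamma=2.35036\ldots$ is an explicit quadratic irrational. We also characterize the distributions of the translation for which the theorem holds, and we settle the conjecture of Pipher, Ward and Xiao on arithmetic means.

## 1. Introduction

### Notation

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathcal D_t$ be the dyadic grid translated by $t$. It includes $\mathbb T$ itself. A weight is an integrable, a.e. positive function. We write $\langle f\rangle_Q$ for the mean of $f$ on $Q$, and $w(Q)=\int_Qw$. Inclusions, suprema and infima are understood up to null sets. For $1<p<\infty$ put
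$$A_p(w;Q)=\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1},\qquad RH_p(w;Q)=\frac{\langle w^p\rangle_Q^{1/p}}{\langle w\rangle_Q},$$
and at the endpoints put
$$A_1(w;Q)=\frac{\langle w\rangle_Q}{\inf_Qw},\qquad A_\infty(w;Q)=\langle w\rangle_Qe^{-\langle\log w\rangle_Q},\qquad RH_\infty(w;Q)=\frac{\sup_Qw}{\langle w\rangle_Q}.$$

For each of these classes $X$, let $[w]_X$ be the supremum of $X(w;Q)$ over all arcs, and $[w]_{X,t}$ the supremum over $\mathcal D_t$. Let $\mathrm{Db}_t(w)$ be the supremum of $w(J)/w(J')$ over $J\in\mathcal D_t$ and children $J'$ of $J$. As in [PWX], the *dyadic constant* of $w$ is $[w]_{A_p,t}$ for $A_p$, and $\max([w]_{RH_p,t},\mathrm{Db}_t(w))$ for $RH_p$.

Let $\mu$ be a Borel probability measure on $\mathbb T$. **Unless stated otherwise, $\mu$ is Lebesgue measure.** A *family* is a jointly measurable collection of weights $w_t(x)$ with $\iint|\log w_t(x)|\,dx\,d\mu(t)<\infty$. Its geometric mean is
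$$\Omega(x)=\exp\int\log w_t(x)\,d\mu(t).$$
In the notation of [PWX], $w_t(x)=\omega^{-t}(x-t)$.

### Previous results

Garnett and Jones [GJ] proved that translation averages of dyadic BMO functions lie in BMO. Ward [W] showed that the analogous statement fails for arithmetic means of dyadic weights. The main theorem of Pipher, Ward and Xiao is the following.

**Theorem** ([PWX, Theorems 1 and 2]). *Let $X$ be $A_p$, $1\le p\le\infty$, or $RH_p$, $1<p\le\infty$. If every $w_t$ has dyadic $X$ constant at most $K$, then $[\Omega]_X$ is bounded in terms of $p$ and $K$.*

Tracking their proof for $A_p$, $1<p<\infty$, gives a bound $C_pK^2e^{Cb}$, where $b$ bounds the dyadic BMO norms of $\log w_t$. Since $b$ can be of order $\log K$, this is an unspecified power of $K$ above the second. They also treat the polydisc, and they remark that $t$ may be restricted to a set of positive measure.

Chen, Li and Ward [CLW] extended the theorem to spaces of homogeneous type. The related problem of recovering a class as an intersection of finitely many dyadic classes is treated in [M, LPW]. To my knowledge, the sharp dependence on $K$ was not known for any of the classes, and neither was the set of admissible measures $\mu$.

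### New results

Let $\Phi_p(K)$ be the supremum of $[\Omega]_{A_p}$ over all families with $\sup_t[w_t]_{A_p,t}\le K$.

**Theorem 1.** *Let $1\le p<\infty$. Every family satisfies*
$$[\Omega]_{A_p}\le4^p\exp\int_0^1\log[w_t]_{A_p,t}\,dt.\tag{1}$$
*The constant is best possible, even for uniformly bounded families:*
$$\lim_{K\to\infty}\Phi_p(K)/K=4^p.$$
*The integrability hypothesis is also best possible. If $\kappa:\mathbb T\to[1,\infty)$ is measurable and $\int\log\kappa=\infty$, there is a family with $[w_t]_{A_p,t}\le\kappa(t)$ and $\Omega\notin A_\infty$.*

At $p=\infty$ the dependence is no longer linear.

**Theorem 2.** *Let*
$$\gamma=\frac{4333}{1152}-\frac1{384}\sqrt{\frac{2054785}{7}}=2.35036\ldots$$
*Then $\Phi_\infty(K)\le CK^\gamma$ for all $K\ge1$, with $C$ absolute, and*
$$\lim_{K\to\infty}\frac{\log\Phi_\infty(K)}{\log K}=\gamma.$$

For reverse Hölder weights no polynomial bound holds. Let $\Psi_p(R,D)$ be the supremum of $[\Omega]_{RH_p}$ over all families with $[w_t]_{RH_p,t}\le R$ and $\mathrm{Db}_t(w_t)\le D$ for every $t$.

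**Theorem 3.** *There are absolute constants $c,C>0$ such that, for $1<p\le\infty$ and $R,D\ge4$,*
$$\tfrac13D^{cR^{p'}/p'}\le\Psi_p(R,D)\le C\big(RD^{(2R)^{p'}}\big)^\gamma,$$
*where $1/p+1/p'=1$. Thus $\log\Psi_p(R,D)\asymp_pR^{p'}\log D$ for $R\ge R_0(p)$ and $D\geq4$.*

Let $I_t(Q)$ be the smallest member of $\mathcal D_t$ containing the arc $Q$, and put
$$\Lambda(\mu)=\sup_Q\int\log_2\frac{|I_t(Q)|}{|Q|}\,d\mu(t).$$

**Theorem 4.** *Let $\mu$ be any Borel probability measure on $\mathbb T$. Let $X$ be any one of the classes $A_p$, $1\le p\le\infty$, or $RH_p$, $1<p\le\infty$. The following are equivalent.*

*(a) $\Lambda(\mu)<\infty$.*

*(b) $\Omega\in X$ for every family with uniformly bounded dyadic $X$ constants.*

*(c) $\int f_t\,d\mu(t)\in\mathrm{BMO}$ whenever $f_t(x)\in L^1(d\mu\,dx)$ and the $\mathcal D_t$-dyadic BMO norms of $f_t$ are uniformly bounded.*

Condition (a) holds for some singular measures of arbitrarily small dimension, and fails for some absolutely continuous measures (Section 6).

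Finally, [PWX, Section 5] conjectures that if the arithmetic mean $\bar w=\int_0^1w_t\,dt$ of dyadic $A_p$ weights is doubling, then $\bar w\in A_p$.

**Theorem 5.** *The conjecture is false for every $p<\infty$ and true for $p=\infty$. More precisely:*

*(a) For each $1\le p<\infty$ there is a family with $[w_t]_{A_1,t}\le2$ for which $\bar w$ is a doubling weight not in $A_p$.*

*(b) Let $X$ be $A_\infty$ or $RH_p$, $1<p\le\infty$. If $\sup_t[w_t]_{X,t}<\infty$ and $\bar w$ is a doubling weight, then $\bar w\in X$.*

## 2. Preliminaries

We use the following standard facts; see [G] and [PWX, Section 3].

- All the classes above are contained in $A_\infty$, and logarithms of $A_\infty$ weights lie in BMO.
- A dyadic $A_\infty$ weight satisfies a dyadic $RH_q$ inequality, with $q>1$ and the constant depending only on its dyadic $A_\infty$ constant.
- (John–Nirenberg.) There are absolute $\varepsilon_0,C>0$ such that, if $f$ has dyadic BMO norm at most $1$, then $\langle e^{\varepsilon_0|f-\langle f\rangle_J|}\rangle_J\le C$ for all dyadic $J$.

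Write $\mathbb E$ for the expectation over the grid. The continuous form of Hölder's inequality is
$$\big\langle\exp\mathbb E\log g_t\big\rangle_Q\le\exp\mathbb E\log\langle g_t\rangle_Q.$$
It follows by applying Jensen's inequality to $g_t(x)/\langle g_t\rangle_Q$ and integrating in $x$. The same inequality holds with $\sup_Q$ in place of the mean. This gives the classical log-convexity
$$\log A_p(\Omega;Q)\le\mathbb E\log A_p(w_t;Q),\qquad1\le p\le\infty.\tag{2}$$

**Lemma 6.** *Suppose $A_\infty(w;J)\le e^L$ for every $J$ in a dyadic grid. Put*
$$f=-\log w,\qquad a_J=\langle f\rangle_J,\qquad m_J=-\log\langle w\rangle_J,$$
*so that $0\le a_J-m_J\le L$. For dyadic $J'\subset J$ and measurable $E\subset J$,*
$$\int_Ef\ge|E|m_J-|J|,\tag{3}$$
$$\int_Ef\le|E|a_J+|J\setminus E|L+|J|,\tag{4}$$
$$a_{J'}\le a_J+(L+\log2)\log_2(|J|/|J'|).\tag{5}$$

*Proof.* By Jensen's inequality,
$$\int_Ef\ge-|E|\log\langle w\rangle_E\ge|E|m_J-|E|\log(|J|/|E|),$$
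which gives (3). Applying (3) to $J\setminus E$ and using $m_J\ge a_J-L$ gives (4).

If $J',J''$ are the children of $J$, then $a_{J''}\ge m_{J''}\ge m_J-\log2\ge a_J-L-\log2$. Hence $a_{J'}=2a_J-a_{J''}\le a_J+L+\log2$. Iterating gives (5). ∎

## 3. Proof of Theorem 1

**Upper bound.** As in [GJ], the mechanism is that an arc is rarely cut by a much coarser generation of the grid.

If $Q\subset I$, then $A_p(w;Q)\le(|I|/|Q|)^pA_p(w;I)$. Taking $I=I_t(Q)$ in (2) gives, for any $\mu$,
$$[\Omega]_{A_p}\le2^{p\Lambda(\mu)}\exp\int\log[w_t]_{A_p,t}\,d\mu(t).\tag{6}$$

Now let $\mu$ be Lebesgue measure. Write $|Q|=\ell=s2^{-m}$ with $\frac12<s\le1$, and $|I_t(Q)|=2^{-N}$. Then $N\le m$, and $\mathbb P(N\ge n)=1-2^n\ell$ for $1\le n\le m$. So $\mathbb EN=m-2s+2\ell$, and
$$\mathbb E\log_2(|I_t(Q)|/\ell)=2s-\log_2s-2\ell.\tag{7}$$
The convex function $2s-\log_2s$ equals $2$ at both $s=\frac12$ and $s=1$. Hence $\Lambda(\mu)=2$, and (1) follows.

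**The constant is sharp.** Fix $Q=(0,\ell)$ with $\ell=2^{-m}\le\frac12$, and fix $0<\varepsilon<\ell/4$. Put $E^-=(0,\varepsilon)$ and $E^+=(\ell-\varepsilon,\ell)$. For $M\geq1$, let $v_M$ equal $M$ on $E^-$, $1/M$ on $E^+$, and $1$ elsewhere. Then:

- $A_p(v_M;J)\le M^2$ for every arc $J$.
- $A_p(v_M;J)\le M$ if $J$ meets at most one of $E^\pm$.
- $A_p(v_M;J)=(1+o(1))M^2(\varepsilon/|J|)^p$ as $M\to\infty$, uniformly over $J\supset Q$.

Call $t$ *good* if every $J\in\mathcal D_t$ that meets both $E^-$ and $E^+$ contains $Q$. If $t$ is not good, some member of $\mathcal D_t$ of length at least $\ell/2$ has an endpoint in $E^-\cup E^+$. This has probability $O(\varepsilon/\ell)$.

Let $\sigma_t=|I_t(Q)|$ for good $t$, and $\sigma_t=\varepsilon$ otherwise. For large $M$ put $M_t=M\sigma_t^{p/2}$ and $w_t=v_{M_t}$. The three estimates give
$$\sup_t[w_t]_{A_p,t}\le(1+o(1))M^2\varepsilon^p.$$
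On the other hand $\Omega=v_{\bar M}$ with $\log\bar M=\mathbb E\log M_t$, so
$$A_p(\Omega;Q)=(1+o(1))M^2\varepsilon^p\exp\big(p\,\mathbb E\log(\sigma_t/\ell)\big).$$
Thus $\liminf_{K\to\infty}\Phi_p(K)/K\ge\exp(p\,\mathbb E\log(\sigma_t/\ell))$.

Let $\varepsilon\to0$. Since $\varepsilon\log\varepsilon\to0$, the right side tends to $2^{p(2-2\ell)}$ by (7). Now let $\ell\to0$.

**The hypothesis is sharp.** Let $w_t=\kappa(t)$ on $(0,1/(2\kappa(t)))$, and $w_t=1$ elsewhere. Then $\int|\log w_t|\,dx\le1$ and $[w_t]_{A_p}\le\kappa(t)$. We have $\log\Omega=0$ on $(-\frac12,0)$. By monotone convergence, $\log\Omega(x)\to\infty$ as $x\downarrow0$. So $\log\Omega\notin\mathrm{BMO}$. ∎

**The polydisc.** For product weights on $\mathbb T^n$, apply the same argument to $\prod Q_i\subset\prod I_{t_i}(Q_i)$. It gives (1) with constant $4^{pn}$. Tensor products of the examples above show that this constant is sharp.

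## 4. Proof of Theorem 2

We prove a local estimate in each grid, average it, evaluate the resulting exponent, and construct matching examples.

### 4.1. The random configuration

Lift the weights periodically to $\mathbb R$. Extend $\mathcal D_t$ to a dyadic grid on $\mathbb R$, choosing between the two possible groupings at each scale larger than $1$ by an independent fair coin. This does not change $[w_t]_{A_\infty,t}$. For every $h\in2^{\mathbb Z}$, the midpoints of the grid intervals of length $2h$ form a uniformly distributed translate of $2h\mathbb Z$.

By translation invariance it suffices to consider $Q=(0,\ell)$. Let $I$ be the smallest grid interval containing $Q$, which exists almost surely. Write $I=(u-h,u+h)$ and $v=\ell-u$. The law of $(u,h)$ is
$$\frac{du}{2h}\quad\text{on}\quad\{0<u<\ell,\ h\in2^{\mathbb Z},\ h\ge\max(u,v)\}.\tag{8}$$

For $s>0$ let $\hat s$ be the least element of $2^{\mathbb Z}$ that is at least $s$. Put
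$$U=\hat u,\qquad V=\hat v,\qquad W=\max(U,V).$$
The grid intervals $P=(u-U,u)$ and $P'=(u,u+V)$ cover $Q$, and $U+V\le2\ell$. Define
$$b(u,v,h)=U+V+v\Big(1-\frac Uh+\log_2\frac hV\Big).$$

**Lemma 7.** *If $A_\infty(w;J)\le e^L$ for all grid intervals $J$, then*
$$\log\langle w\rangle_P-\langle\log w\rangle_Q\le\frac L\ell\,b(u,v,h)+C\Big(1+\log\frac{h^2}{UV}\Big),$$
*with $C$ absolute. By reflection, the same holds for $P'$ with $b(v,u,h)$.*

*Proof.* Use the notation of Lemma 6, and normalize $w$ so that $m_P=0$. Then $a_P\le L$, $m_I\le\log(2h/U)$, and the quantity to be bounded is $\langle f\rangle_Q$.

By (3) for $P\setminus Q\subset P$,
$$\int_0^uf\le Ua_P+U.$$
Let $S$ be the right half of $I$. By (3) for $I\setminus(S\cup P)\subset I$,
$$ha_S\le2h(m_I+L)-Ua_P-(h-U)m_I+2h.$$
Therefore
$$a_S\le2L-\frac Uha_P+2+2\log\frac{2h}U.$$
By (5) and (4),
$$a_{P'}\le a_S+(L+\log2)\log_2\frac hV,\qquad\int_u^\ell f\le va_{P'}+(V-v)L+V.$$
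Combining these estimates,
$$\int_Qf\le U\Big(1-\frac vh\Big)a_P+L\Big(V+v+v\log_2\frac hV\Big)+C\ell\Big(1+\log\frac{h^2}{UV}\Big).$$
Since $v\le h$, we may replace $a_P$ by $L$. ∎

### 4.2. Averaging

Summing over $h=2^jW$, $j\geq0$, gives
$$\beta(u,v):=\sum_{h\ge W}\frac{b(u,v,h)}{2h}=\frac1W\Big[U+V+v\Big(2-\frac{2U}{3W}+\log_2\frac WV\Big)\Big].\tag{9}$$
Put
$$F(\ell)=\mathbb E\,b(u,v,h)=\int_0^\ell\beta(u,\ell-u)\,du.$$

For $x\in Q$, let $(P_x,b_x)$ be $(P,b(u,v,h))$ if $x<u$, and $(P',b(v,u,h))$ otherwise. The next lemma says that the endpoints of $Q$ are the worst points.

**Lemma 8.** *For every $x\in Q$ we have $\mathbb E\,b_x\le F(\ell)$.*

*Proof.* We have $F(\ell)-\mathbb Eb_x=\int_0^x\delta(u)\,du$, where $\delta(u)=\beta(u,v)-\beta(v,u)$. Since $\delta$ is odd about $\ell/2$, we may assume $x\le\ell/2$.

For $u\le v$ write $V=2^jU$. Then $u/v\le2^{1-j}$, and (9) gives
$$\delta(u)=\frac vV\Big[2-\frac23\,2^{-j}-\frac uv\Big(\frac43+j\Big)\Big].$$
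The bracket is nonnegative for $j=0$. For $j\ge2$ it is at least $\frac{11}6-\frac53>0$. For $j=1$ we have $u\le V/2<v$, so $\delta=(5v-7u)/(3V)\ge-\frac13$. Thus $\delta\ge-\frac13$ on $(0,\ell/2)$.

If $u\le\ell/4$, then also $u/v\le\frac13$. The bracket is then at least $\frac89$ for $j\le1$, at least $\frac{13}{18}$ for $j=2$, and at least $\frac34$ for $j\ge3$. As $v/V>\frac12$, we get $\delta\ge\frac13$ on $(0,\ell/4)$.

The two bounds give $\int_0^x\delta\ge0$. ∎

Set $\gamma_0=\sup_\ell F(\ell)/\ell$ and $L=\log K$. By (8), $u$ has density $1/W\le2/\ell$, and $\mathbb E\log_2(h/W)=1$. Also $W<2\ell$. Hence
$$\mathbb E\log\frac{h^2}{UV}\le\mathbb E\Big[2\log\frac h\ell+\log\frac\ell u+\log\frac\ell v\Big]\le C.$$
Lemmas 7 and 8 and Jensen's inequality now give, for a.e. $x\in Q$,
$$\Omega(x)e^{-\langle\log\Omega\rangle_Q}\le CK^{\gamma_0}\,\mathbb E\frac{w_t(x)}{\langle w_t\rangle_{P_x}}.$$
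In each grid, the integral of $w_t(x)/\langle w_t\rangle_{P_x}$ over $Q$ is at most $U+V\le2\ell$. Averaging over $Q$ therefore proves
$$\Phi_\infty(K)\le CK^{\gamma_0}.$$

### 4.3. Evaluation of $\gamma_0$

Since $F(2\ell)=2F(\ell)$, we may take $\ell=\frac12+d$ with $0\le d\le\frac12$. Put $k(s)=\log_2(1/\hat s)$. Formula (9) becomes
$$\beta(u,v)=\begin{cases}U+1+v(2-\frac23U),&0<u<d,\\[2pt]2\big[U+V+v(1-\frac43U+k(v))\big],&d<u<\frac12,\\[2pt]1+V+v(\frac43+k(v)),&0<v<d.\end{cases}$$
Define
$$G_1(d)=\int_0^d\hat s\,ds,\qquad G_2(d)=\int_0^ds\hat s\,ds,\qquad G_3(d)=\int_0^ds\,k(s)\,ds.$$
At $d=2^{-j}$ these equal $\frac23d^2$, $\frac37d^3$ and $(\frac j2+\frac16)d^2$, respectively.

Write $G_i=G_i(d)$ and $H=\ell G_1-G_2$. The three ranges contribute to $F$, in order,
$$G_1+2d+d^2-\tfrac23H,$$
$$4(\tfrac16-G_1)+\tfrac14-d^2-\tfrac83\big(\tfrac\ell6-\tfrac3{56}-H\big)+2(\tfrac16-G_3),$$
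$$d+G_1+\tfrac23d^2+G_3.$$
Adding them,
$$F(\ell)=\frac{295}{252}+\frac{23}9d+\frac23d^2+(2d-1)G_1-2G_2-G_3.\tag{10}$$

The derivative $F'=\frac{23}9+\frac43d+2G_1-\hat d-d\,k(d)$ is continuous. When $d$ is not a power of $2$, we have $F''=\frac43+2\hat d-k(d)$. So $F$ is concave on $[\frac12,\frac34]$ and convex on $[\frac34,1]$.

For $\frac1{32}\le d\le\frac1{16}$ we have
$$G_1=\frac d{16}-\frac1{768},\qquad G_2=\frac{d^2}{32}-\frac1{57344},\qquad G_3=2d^2+\frac1{1536}.$$
Substituting in (10),
$$\frac{F(\ell)}\ell=\frac{4333}{1152}-\frac{61}{48}\,\ell-\frac{33685}{86016\,\ell},\qquad\frac{17}{32}\le\ell\le\frac9{16}.$$
This expression attains its maximum at the interior point $\ell_*=\sqrt{33685/109312}=0.5551\ldots$, and the maximum equals $\gamma$.

The line $\ell\mapsto\gamma\ell$ is therefore tangent to $F$ at $\ell_*$. By concavity, $F(\ell)\le\gamma\ell$ on $[\frac12,\frac34]$. Since $F(1)=2F(\frac12)\le\gamma$, convexity gives the same bound on $[\frac34,1]$. Hence $\gamma_0=\gamma$.

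### 4.4. Lower bound

Take $\ell=2^{-n}\ell_*$ and $0<\varepsilon<\ell$. Consider the event
$$\mathcal G=\{h\le\tfrac12,\ u-U/2>\varepsilon\}.$$
It depends only on $t$, and on it $I$ is a member of $\mathcal D_t$.

Off $\mathcal G$ put $f_t=0$. On $\mathcal G$ let $r=\log_2(h/V)$ and $S_j=(u,u+2^{-j}h)$, and define on $\mathbb T$
$$f_t=2\cdot\mathbf 1_{(u-U/2,u)}+\Big(1-\frac Uh\Big)\mathbf 1_{S_0}+\sum_{j=1}^r\mathbf 1_{S_j}+2\cdot\mathbf 1_{S_{r+1}}.$$

We claim that $\langle f_t\rangle_J-\inf_Jf_t\le1$ for all $J\in\mathcal D_t$. For $J=S_0,\dots,S_r$ the difference equals $1$. If $P\subset J\subsetneq I$, the mean is $U/|J|\le1$. If $J\supset I$, the mean is $2h/|J|\le1$. On every other dyadic arc $f_t$ is constant. As $f_t\ge0$, the claim follows.

Consequently $w_t=K^{-f_t}$ satisfies $[w_t]_{A_\infty,t}\le K$.

On $\mathcal G$ we have $\int_Qf_t=b(u,v,h)$, because $U/2<u$ and $V/2<v\le V$. Every $f_t$ vanishes on $(0,\varepsilon)$, so $\Omega=1$ there. Hence
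$$\Phi_\infty(K)\ge A_\infty(\Omega;Q)\ge\frac\varepsilon\ell\,K^{\mathbb E[b\mathbf 1_{\mathcal G}]/\ell}.$$
It follows that $\liminf_{K\to\infty}\log\Phi_\infty(K)/\log K\ge\mathbb E[b\mathbf 1_{\mathcal G}]/\ell$.

Let $\varepsilon\to0$ and then $n\to\infty$. By (8), scaling and monotone convergence, the right side tends to $F(\ell_*)/\ell_*=\gamma$. This proves Theorem 2. ∎

The proof also gives the exact constant for Garnett–Jones averaging of functions of bounded lower oscillation. Put $\|f\|_{\mathrm{BLO}}=\sup_Q(\langle f\rangle_Q-\inf_Qf)$, and let $\|f\|_{\mathrm{BLO},t}$ be its dyadic version.

**Corollary 9.** *For $f_t(x)\in L^1(\mathbb T^2)$,*
$$\Big\|\int_0^1f_t\,dt\Big\|_{\mathrm{BLO}}\le\gamma\,\sup_t\|f_t\|_{\mathrm{BLO},t},$$
*and $\gamma$ is best possible.*

*Proof.* Apply Theorem 2 to $w_t=e^{-Lf_t}$ on a fixed arc. Take logarithms, divide by $L$, and let $L\to\infty$. The functions of Section 4.4 show sharpness. ∎

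## 5. Proof of Theorem 3

Quantitative embeddings of dyadic $RH_p$ into dyadic $A_q$ were obtained in [BO] by Bellman functions. We need the following $A_\infty$ bound, which comes from a standard stopping-time argument.

**Lemma 10.** *If $[w]_{RH_p,t}\le R$ and $\mathrm{Db}_t(w)\le D$, then $[w]_{A_\infty,t}\le D^{(2R)^{p'}}$.*

*Proof.* The *stopping children* of a dyadic $J$ are the maximal dyadic $J'\subset J$ with $\langle w\rangle_{J'}<\frac12\langle w\rangle_J$. By maximality and doubling, $\langle w\rangle_{J'}\ge\langle w\rangle_J/D$.

Let $E_J$ be the part of $J$ that they do not cover. Then $w\ge\frac12\langle w\rangle_J$ a.e. on $E_J$. By Hölder's inequality,
$$\tfrac12w(J)\le w(E_J)\le R\,w(J)(|E_J|/|J|)^{1/p'}.$$
So $|E_J|\ge\theta|J|$, where $\theta=(2R)^{-p'}$.

Iterate the construction from a dyadic $J_0$. Let $N(x)$ be the number of stopping intervals containing $x$, including $J_0$. Then $\langle N\rangle_{J_0}\le\sum_{n\ge0}(1-\theta)^n=1/\theta$. Since $D\ge2$, we have $w\ge D^{-N}\langle w\rangle_{J_0}$ a.e. on $J_0$. Take logarithms and average. ∎

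**Upper bound.** For $1<q<\infty$ we have the identity
$$A_\infty(w^q;Q)^{1/q}=RH_q(w;Q)\,A_\infty(w;Q).$$
For finite $q\le p$, this identity and Lemma 10 give
$$[w_t^q]_{A_\infty,t}\le\big(RD^{(2R)^{p'}}\big)^q,\qquad[\Omega]_{RH_q}\le[\Omega^q]_{A_\infty}^{1/q}.\tag{11}$$
Apply Theorem 2 to the family $w_t^q$. Take $q=p$, or let $q\to\infty$ if $p=\infty$.

**Lower bound.** We first construct one weight with a large $A_\infty$ constant. The stopping rule is the CUSUM rule of sequential analysis [P].

Put $\rho=R^{p'}/2\ge2$ and $\eta=2/D\le\frac12$. On the probability space $[0,1)$, let $\xi_n$ equal $\eta$ or $2-\eta$ according to the $n$th binary digit. With $Y_0=1$, define
$$Y_n=\xi_1\cdots\xi_n,\qquad Z_n=\frac{Y_n}{\min_{0\le m\le n}Y_m},\qquad\tau=\min\{n:Z_n\ge\rho\}.$$
Then $Z_{n+1}=\max(1,Z_n\xi_{n+1})$. A sufficiently long run of factors $2-\eta$ forces stopping, so $\int\tau<\infty$. Also $Z_n\le2\rho$ for $n\le\tau$.

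Thus $Y_{n\wedge\tau}$ is a bounded dyadic martingale. Its limit $\omega=Y_\tau$ satisfies
$$\int\omega=1,\qquad[\omega]_{RH_\infty,0}\le2\rho,\qquad\mathrm{Db}_0(\omega)\le D.$$

From $Z_{n+1}\le Z_n\xi_{n+1}+1$ we get $\int Z_{n\wedge\tau}\le1+\int(n\wedge\tau)$. Hence $\int\tau\ge\rho-1\ge R^{p'}/4$. The function $\log\omega$ is integrable, since $|\log\omega|\le\tau\log D$. By Wald's identity,
$$a:=-\int\log\omega=\frac12\log\frac1{\eta(2-\eta)}\int\tau\ge cR^{p'}\log D,$$
where we used $\eta(2-\eta)\le\min(\frac34,\frac4D)$.

Extend $\omega$ periodically. Fix an arc $E$ of length $e^{-a}$ and a large integer $N$. Let $w_t=1$ on the arcs of $\mathcal D_t$ of length $2^{-N}$ that meet $E$, and let $w_t(x)=\omega(2^N(x-t))$ elsewhere.

The mean of $w_t$ is $1$ on every arc of $\mathcal D_t$ of length at least $2^{-N}$. Hence $\mathrm{Db}_t(w_t)\le D$ and $[w_t]_{RH_\infty,t}\le2\rho$. Since $RH_p(w;J)\le RH_\infty(w;J)^{1/p'}$, we get $[w_t]_{RH_p,t}\le R$.

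Now $\Omega=1$ on $E$, and $\Omega=e^{-a}$ at distance more than $2^{-N}$ from $E$. Everywhere $\Omega\le2\rho$. So $\int\Omega\le3e^{-a}$ for large $N$, and
$$RH_p(\Omega;\mathbb T)\ge\frac{e^{-a/p}}{3e^{-a}}=\tfrac13e^{a/p'}.\qquad∎$$

## 6. Proof of Theorem 4

**Sufficiency.** Assume $\Lambda(\mu)<\infty$. For $A_p$ with $p<\infty$, statement (b) follows from (6). Statement (c) follows from the case $p=2$: by John–Nirenberg, the weights $e^{\varepsilon f_t}$ are uniformly dyadic $A_2$ for small $\varepsilon$.

For $A_\infty$, suppose $[w]_{A_\infty,t}\le e^L$. Put $I=I_t(Q)$ and $r=\log_2(|I|/|Q|)$, and normalize so that $\langle w\rangle_I=1$. Then $\langle w\rangle_Q\le2^r$.

Cover $Q$ by at most two arcs $J\in\mathcal D_t$ with $J\subset I$ and $|Q|\le|J|<2|Q|$. By (5), $a_J\le L+(L+\log2)r$. Applying (4) to each $Q\cap J$ gives
$$\log A_\infty(w;Q)\le C(1+L)(1+r).$$
By (2), a family with $[w_t]_{A_\infty,t}\le e^L$ therefore satisfies
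$$\log[\Omega]_{A_\infty}\le C(1+L)(1+\Lambda(\mu)).$$

For $RH_p$, combine this estimate with (11). It bounds $[\Omega]_{RH_q}$ uniformly over finite $q\le p$, which proves (b), including for $p=\infty$.

**Necessity.** Let $Q$ be an arc of length $\ell\le\frac14$. Let $Q^-$ and $Q^+$ be its left and right neighbours of the same length.

If $|I_t(Q)|=2h\ge4\ell$, the children of $I_t(Q)$ have the form $(z-h,z)$ and $(z,z+h)$ with $z\in Q$. In that case put
$$g_t^Q=\sum_{j\ge0}\mathbf 1_{(z,z+2^{-j}h)}.$$
Otherwise put $g_t^Q=0$. As in Section 4.4, $\|g^Q_t\|_{\mathrm{BLO},t}\le1$ and $\int g_t^Q\le1$. Moreover $g^Q_t=0$ on $Q^-$, and $g_t^Q\ge\log_2(|I_t(Q)|/\ell)-2$ on $Q^+$.

Suppose $\Lambda(\mu)=\infty$. Then we can choose arcs $Q_n$ such that $\lambda_n(g_n)\to\infty$, where
$$g_n=\int g_t^{Q_n}\,d\mu(t),\qquad\lambda_n(g)=\langle g\rangle_{Q_n^+}-\langle g\rangle_{Q_n^-}.$$

Since $\|g_j\|_1\le1$, each map $(c_j)\mapsto\lambda_n(\sum_jc_jg_j)$ is a bounded functional on $\ell^1$. The norms of these functionals tend to infinity. By the uniform boundedness principle, they are unbounded at some point $(c_j)\in\ell^1$. Passing to its positive or negative part and normalizing, we may assume $c_j\ge0$ and $\sum c_j=1$.

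Put $f_t=\sum_jc_jg_t^{Q_j}$. Then $\|f_t\|_{\mathrm{BLO},t}\le1$ and $\|f_t\|_1\le1$, so the dyadic BMO norms are at most $2$. Since $|\lambda_n(g)|\le C\|g\|_{\mathrm{BMO}}$, the function $\int f_t\,d\mu$ is not in BMO. So (c) fails.

By John–Nirenberg and the BLO bound, the weights $e^{\varepsilon f_t}$ are uniformly dyadic $A_1$ for small $\varepsilon$. By Jensen's inequality, $[e^{-f_t}]_{RH_\infty,t}\le e$. Also $\mathrm{Db}_t(e^{-f_t})\le2e^2$, because $\langle f_t\rangle_{J'}\le\inf_Jf_t+2$ for a child $J'$ of $J$. Neither family has its geometric mean in $A_\infty$. So (b) fails for every $X$. ∎

**Examples.** If $2^{-m-1}<|Q|\le2^{-m}$, then
$$\log_2(|I_t(Q)|/|Q|)\le1+\#\{1\le n\le m:\ 2^nt\in2^nQ\bmod1\},$$
where $2^nQ=\{2^nx:x\in Q\}$. Hence $\Lambda(\mu)<\infty$ whenever $\mu$ is invariant under $t\mapsto2t$ and $\sum_k\sup_{|Q|=2^{-k}}\mu(Q)<\infty$. This includes the measures with independent binary digits of law $(\theta,1-\theta)$, $0<\theta<1$. Their dimension tends to $0$ with $\theta$.

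In the other direction, $\Lambda(\mu)\ge\mu(Q)\log_2(1/|Q|)$ for every open arc $Q$, since $I_t(Q)=\mathbb T$ for $t\in Q$. So the averaging theorem fails for the absolutely continuous measure defined by $\mu((0,\ell))=(\log(e/\ell))^{-1/2}$.

## 7. Proof of Theorem 5

**(a)** Since $A_1\subset A_2$, we may assume $p>1$. Implicit constants depend only on $p$. Write $\{y\}$ for the fractional part of $y$, and $\|y\|$ for its distance to $\mathbb Z$.

The function $y^{-1/2}$ has $A_1$ ratio at most $2$ on every subinterval of $(0,1)$. So both weights $\{\pm(x-t)\}^{-1/2}$ have dyadic $A_1$ constant at most $2$ for $\mathcal D_t$.

For $n\ge2$ let $x_n=2^{-n}$ and $r_n=8^{-n}$. The arcs $(x_n-r_n,x_n+r_n)$ are disjoint. Put
$$w_t(x)=4^ns^{p-1/2}\{\pm(x-t)\}^{-1/2}\qquad\text{if }t=x_n\pm r_ns,\quad0<s<1,$$
and $w_t=1$ for all other $t$. Then $\iint|\log w_t|\lesssim1+\sum nr_n<\infty$.

For $-\frac34\le y\le\frac12$ we have $\{y\}^{-1/2}\asymp1+|y|^{-1/2}\mathbf 1_{y>0}$. For $y>0$,
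$$\int_0^{\min(1,y)}s^{p-1/2}(y-s)^{-1/2}\,ds\asymp g(y):=\min(y^p,y^{-1/2}).$$
Integrating in $t$ therefore gives
$$\bar w(x)\asymp1+\sum_{n\ge2}2^{n/2}g\big(\|x-x_n\|/r_n\big).\tag{12}$$
The $n$th term is at most $2^{-n}\|x-x_n\|^{-1/2}$, so $\bar w$ is integrable.

We have $g(y)\asymp g(y')$ when $y\asymp y'$, and $\int_0^yg\asymp yg(y)$. Hence, for an arc $Q$ with centre $z$,
$$\int_Qg\Big(\frac{\|x-x_n\|}{r_n}\Big)dx\asymp|Q|\,g\Big(\frac{\|z-x_n\|+|Q|}{r_n}\Big).$$
So the terms in (12) are doubling with a common constant. Their sum, and therefore $\bar w$, is doubling.

On $Q_n=(x_n,x_n+r_n)$ we have $\|x-x_m\|\ge2^{-m-2}$ for $m\ne n$. The terms of (12) with $m\ne n$ thus sum to $O(1)$ there, and
$$\bar w(x_n+r_ny)\asymp2^{n/2}(2^{-n/2}+y^p),\qquad0<y<1.$$
Consequently
$$A_p(\bar w;Q_n)\gtrsim\Big(\int_0^1(2^{-n/2}+y^p)^{-1/(p-1)}\,dy\Big)^{p-1}\longrightarrow\infty.$$

**(b)** Suppose $[w_t]_{RH_p,t}\le R$. An arc $Q$ is covered by at most two disjoint arcs of $\mathcal D_t$ with length in $[|Q|,2|Q|)$. They lie in the concentric arc $Q^*$ of length $\min(5|Q|,1)$. So
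$$\|w_t\|_{L^p(Q)}\le R|Q|^{-1/p'}w_t(Q^*).$$
By Minkowski's inequality and the doubling property of $\bar w$,
$$\|\bar w\|_{L^p(Q)}\le R|Q|^{-1/p'}\bar w(Q^*)\le CR|Q|^{-1/p'}\bar w(Q).$$
Thus $\bar w\in RH_p$.

A uniformly dyadic $A_\infty$ family is uniformly dyadic $RH_q$ for some $q>1$. In that case $\bar w\in RH_q\subset A_\infty$. ∎
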